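\documentclass[english]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\Mrho}{M_{\rho}}
\newcommand{\gr}{g_{\rho}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Heavy Inert Doublet Dark Matter from a non-Abelian Vector Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inert two Higgs doublet model (i2HDM) with gauge group $SU(2)_1\times SU(2)_2\times U(1)_Y$, in which the inert doublet couples strongly to a vector triplet $\rho$. A scan by Rojas-Abatte, Mora, Urbina and Zerwekh found that the resonance shrinks the relic density saturation region, ending it at a Dark Matter mass $M\simeq\Mrho/2\le2.25$ TeV. We treat the problem analytically, at leading order with $\rho$ exchange resummed. The border is due to annihilation into $W\rho$, and it disappears when the scale of the new sector is raised. For $M>\Mrho$ the resonance can instead \emph{enlarge} the saturation region: every mass from 11 to 24 TeV gives the observed abundance with vanishing Higgs portal couplings and $\Mrho\ge5.5$ TeV. This happens in a renormalizable theory whose one-loop Landau pole lies above $3\times10^6M$. With the same range of validity, we show that the ordinary i2HDM cannot exceed 4.6 TeV for any stable potential. Both statements neglect the weak gauge and Yukawa couplings in the running. The new branch contains the 11.3--20.3 TeV window recently proposed for the LZ high-recoil event, which was obtained with a Landau pole at only 6--23 times $M$.
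\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) offers no explanation for Dark Matter (DM), and an electroweak multiplet produced by thermal freeze-out remains one of the simplest remedies. The smallest scalar example is the inert two Higgs doublet model, or i2HDM \cite{IDM}. Its gauge interactions alone give the observed abundance at a mass of about 0.54 TeV \cite{MDM}. Larger masses require annihilation through quartic couplings to the Higgs doublet \cite{Hambye,Biondini}. Tree-level unitarity then allows masses up to about 80 TeV \cite{Treesukrat}, but large quartics quickly run into a Landau pole, as numerical studies have shown \cite{RGscans}.

This limitation has become a practical one. Murayama and Noether \cite{MN} proposed an inert doublet of 11.3--20.3 TeV as the origin of the high-recoil event reported by LZ \cite{LZ}. They need a quartic coupling between $6.9$ and $4\pi$, find a Landau pole between 23 and 6 times the DM mass, and leave the ultraviolet completion open.

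It is natural to ask whether a new strong gauge interaction can do the work of the quartics. Rojas-Abatte, Mora, Urbina and Zerwekh \cite{source} coupled the inert doublet to a non-Abelian vector resonance $\rho$, and their answer was discouraging. In their scan the relic density is saturated only below $\Mrho/2\le2.25$ TeV, and they concluded that the resonance reduces the saturation region of the i2HDM.

In this paper we study their model analytically and obtain three results. First, we identify the channel responsible for the border at $\Mrho/2$ and show that the border needs a low symmetry breaking scale. Second, at a higher scale we find a saturation branch with $M>\Mrho$, which reaches 24 TeV without any Higgs portal. Third, we bound the Landau pole from below on this branch, and from above in the ordinary i2HDM for arbitrary quartics. At equal range of validity, the resonance raises the largest thermal mass by at least a factor of five.

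Several of our ingredients are known. Annihilation into on-shell mediators is the idea of secluded DM \cite{secluded}. Abe, Fujiwara and Hisano found that the $W'W$ final state raises the thermal mass of spin-1 triplet DM, in a model where the $W'$ is always heavier than the DM \cite{Abe}. We also use the isospin treatment of the Sommerfeld effect \cite{Sommerfeld}, its formulation as a thermal correlator \cite{Kim}, and the Hulth\'en potential \cite{Hulthen}. The last is normally an approximation to the Yukawa potential, whereas here it supplies an inequality. Every number we obtain is an evaluation of a closed formula; no numerical scan is involved.

The paper is arranged as follows. Section \ref{Model} defines the model and its renormalizable form. Section \ref{Constraints} collects the constraints and derives the two Landau pole bounds. Section \ref{DM} treats the relic density, section \ref{Predictions} describes the signals of the new branch, and section \ref{Conclusions} concludes.

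\section{The Model}\label{Model}

We use the hidden local symmetry \cite{HLS} construction of Ref.~\cite{source}. The left-handed fermions and the Higgs field $\phi_1$ are doublets of $SU(2)_1$. The field $\phi_2$ is a doublet of $SU(2)_2$ with hypercharge $1/2$, and is odd under a $Z_2$. An $SU(2)$-valued link $\Sigma$ breaks the two groups to $SU(2)_L$ at a scale $u=av$, with $v=246$ GeV. In the gauge $\Sigma=1$ the quartic potential is
\begin{equation}
V_4=\lambda_1|\phi_1|^4+\lambda_2|\phi_2|^4+\lambda_3|\phi_1|^2|\phi_2|^2+\lambda_4|\phi_1^\dagger\phi_2|^2+\frac{\lambda_5}{2}\left[(\phi_1^\dagger\phi_2)^2+{\rm h.c.}\right].
\end{equation}
The components of $\phi_2$ are $h^\pm$, $h_2$ and the DM candidate $h_1$, whose mass we call $M$.

We are interested in $M\gg v$, so we work with unbroken $SU(2)_L$. The massless triplet $W$ and the resonance $\rho$ are given by
\begin{equation}
g_1A_1=gW-\frac{g^2}{\gr}\rho,\qquad g_2A_2=gW+\gr\rho, \label{eq:mix}
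\end{equation}
where, for any ratio $g_1/g_2<1$,
\begin{equation}
\frac1{g^2}=\frac1{g_1^2}+\frac1{g_2^2},\qquad \gr^2=g_2^2-g^2,\qquad \Mrho=\frac u2\sqrt{g_1^2+g_2^2}=\frac{\gr\bar u}{2},\qquad \bar u\equiv u\left(1+\frac{g^2}{\gr^2}\right). \label{eq:par}
\end{equation}
Here $u$ is normalized as in the mass matrices of Ref.~\cite{source}. At the TeV scale we take $g^2=0.40$ and $g_Y^2=0.13$.

The non-linear theory holds up to energies of about $4\pi u$. To go further we restore the radial mode $s$ of the link. The field $(u+s)\Sigma$ is equivalent to one complex $SU(2)_2$ doublet $\chi$, with $|\chi|^2=(u+s)^2/2$, and we add
\begin{equation}
V_\chi=\lambda_\chi\left(|\chi|^2-\frac{u^2}2\right)^2+\kappa\left(|\chi|^2-\frac{u^2}2\right)|\phi_2|^2 .
\end{equation}
The coupling $|\chi|^2|\phi_1|^2$ is taken to be negligible. At the scale $\Mrho$ we choose
\begin{equation}
\kappa=0,\qquad \lambda_\chi=\frac{g_2^2}{32},\qquad 0<\lambda_2\le\frac{g_2^2}{32}, \label{eq:init}
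\end{equation}
which gives a tree-level mass $m_s\simeq\Mrho/2$.

In this linear theory $\lambda_4$ and $\lambda_5$ multiply operators of dimension six. They are generated renormalizably by a heavy, real, $Z_2$-odd singlet $N$ with the interaction $\xi N[\phi_1^\dagger(u+s)\Sigma\phi_2+{\rm h.c.}]$. Integrating out $N$ gives
\begin{equation}
\lambda_4=\lambda_5=-\frac{\xi^2u^2}{m_N^2},\qquad M_{h_2}-M_{h_1}=\frac{|\lambda_5|v^2}{2M}. \label{eq:split}
\end{equation}
A splitting of 370 keV at $M=15$ TeV needs $|\lambda_5|\simeq2\times10^{-4}$, for instance $\xi\simeq0.14$ with $m_N=10u$. We neglect such small couplings, and the other quartics of $N$, both at freeze-out and in the running.

\section{Experimental and Theoretical Constraints}\label{Constraints}

We treat the running at one loop, and we drop the weak gauge couplings and the Yukawa couplings in both of the models that we compare. A dot denotes $16\pi^2\,d/d\ln\mu$, and $\Lambda$ is the lowest scale at which a coupling diverges.

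\begin{itemize}

\item \textbf{Vacuum stability:} The potential $V_4$ is bounded from below only if \cite{Branco}
\begin{equation}
\lambda_{1,2}\ge0,\qquad \lambda_3\ge-2\sqrt{\lambda_1\lambda_2},\qquad \lambda_3+\lambda_4-|\lambda_5|\ge-2\sqrt{\lambda_1\lambda_2}. \label{eq:stab}
\end{equation}

\item \textbf{Landau pole without the resonance:} Define
\begin{equation}
L=\lambda_1+\lambda_2,\qquad c=2\lambda_3+\lambda_4,\qquad b^2=\lambda_4^2+2\lambda_5^2,\qquad Q=2c^2+6b^2 . \label{eq:Q}
\end{equation}
We will see that $Q$ is the combination which enters the annihilation rate. The renormalization group equations of the i2HDM are \cite{Branco}
\begin{align}
\dot\lambda_{1,2}&=24\lambda_{1,2}^2+\tfrac12(c^2+b^2), & \dot c&=12Lc+2c^2+6b^2,\nonumber\\
\dot\lambda_4&=4(L+c)\lambda_4+8\lambda_5^2, & \dot\lambda_5&=4(L+c)\lambda_5+8\lambda_4\lambda_5 .
\end{align}
Consider the four numbers $d_j=(\lambda_4+2\lambda_5,\ \lambda_4-2\lambda_5,\ -\lambda_4,\ -\lambda_4)$. Their mean is zero and their mean square is $b^2$, so the Cauchy--Schwarz inequality gives $d_j^2\le3b^2$. Each of them obeys
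\begin{equation}
\dot d_j=4(L+c)d_j+4(d_j^2-b^2).
\end{equation}
Let $d$ be the one which is largest at $\mu=M$, and set $X=4L+c+d$. Using $\dot L\ge12L^2+c^2+b^2$ and then $6b^2\ge2d^2$, we find at every scale
\begin{align}
\dot X&\ge48L^2+12Lc+6c^2+4(L+c)d+6d^2\nonumber\\
&=2X^2+(2c-L)^2+(2d-3L)^2+6L^2\ \ge\ 2X^2 . \label{eq:Xdot}
\end{align}

Next we compare $X$ with $Q$ at $\mu=M$. Put $C=c+2L$. Since $2\sqrt{\lambda_1\lambda_2}\le L$, Eq.~(\ref{eq:stab}) implies $C+d_j\ge0$ for all $j$, and hence $C\ge0$. Averaging $(d-d_j)(C+d_j)\ge0$ over $j$ gives $b^2\le Cd$. The triangle inequality then yields
\begin{equation}
\sqrt Q\le2\sqrt2\,L+\sqrt{2C^2+6Cd}\le3L+\tfrac32(C+d)=\tfrac32X ,
\end{equation}
where we used $\frac94(C+d)^2-2C^2-6Cd=\frac14(C-3d)^2$. By Eq.~(\ref{eq:Xdot}) the solution cannot be continued beyond $\ln(\mu/M)=8\pi^2/X(M)$. Thus every stable potential satisfies
\begin{equation}
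\ln\frac{\Lambda}{M}\le\frac{12\pi^2}{\sqrt Q}\qquad\text{(ordinary i2HDM)}. \label{eq:LP1}
\end{equation}

\item \textbf{Landau pole with the resonance:} When the portal couplings vanish, $\phi_1$ decouples from the running. What remains is an asymptotically free $SU(2)$ theory with two scalar doublets \cite{Branco}:
\begin{align}
\dot g_2&=-7g_2^3,\nonumber\\
\dot\lambda_i&=24\lambda_i^2+2\kappa^2-9g_2^2\lambda_i+\tfrac98g_2^4\qquad(i=2,\chi),\label{eq:RG2}\\
\dot\kappa&=12(\lambda_2+\lambda_\chi)\kappa+4\kappa^2-9g_2^2\kappa+\tfrac94g_2^4 .\nonumber
\end{align}
Each quartic has a positive derivative when it vanishes, so all three stay non-negative. In that domain each derivative is a non-decreasing function of the other two quartics, and therefore solutions which start ordered remain ordered.

The system has a particular solution $\lambda_2=\lambda_\chi=\kappa/2=wg_2^2$, with
\begin{equation}
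\frac{dw}{d\ln g_2^{-2}}=\frac1{14}\left(32w^2+5w+\frac98\right).
\end{equation}
If it starts at $w=1/32$, it lies above every solution which starts from Eq.~(\ref{eq:init}). It stays finite until $g_2^{-2}$ has grown by the factor
\begin{equation}
\exp\int_{1/32}^\infty\frac{14\,dw}{32w^2+5w+9/8}=\exp\left(\frac{28}{\sqrt{119}}\arctan\frac{\sqrt{119}}7\right)=13.03 .
\end{equation}
Since $g_2^{-2}$ increases by $14/16\pi^2$ per unit of $\ln\mu$, we obtain
\begin{equation}
\ln\frac\Lambda\Mrho\ge\frac{135.7}{g_2^2(\Mrho)}\qquad\text{(model with the resonance)}. \label{eq:LP2}
\end{equation}

\item \textbf{LHC limits on the resonance:} ATLAS excludes a sequential $W'$ below 6.0 TeV \cite{ATLAS}. By Eq.~(\ref{eq:mix}), resonant $\rho^\pm$ production is smaller than the sequential rate by the factor $g^2/\gr^2$. On the new branch we require $\Mrho\ge5.5$ TeV and $\gr^2\ge4$. The rate is then at most a tenth of the sequential one, at masses where even the latter is near or beyond the reach of the search.

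\item \textbf{Relic density:} We use the standard freeze-out formula with coannihilations \cite{GS},
\begin{equation}
\Omega h^2=\frac{1.07\times10^9\ {\rm GeV}^{-1}\,x_f}{\sqrt{g_*}\,M_{\rm Pl}\ \overline{\sigma v}},\qquad
\overline{\sigma v}=\frac1{T_f}\int_0^{T_f}dT\,\langle\sigma_{\rm eff}v\rangle_T ,\qquad x_f=\frac M{T_f}. \label{eq:fo}
\end{equation}
Writing $\overline{\sigma v}=\cA/(512\pi M^2)$, this becomes
\begin{equation}
\frac{\Omega h^2}{0.12}=\frac{M^2}{M_*^2\,\cA},\qquad M_*=0.57\ {\rm TeV}. \label{eq:sat}
\end{equation}
We have set $g_*=106.75$ and $x_f=27$, as appropriate for $M\sim10$--$25$ TeV. The value of $M_*$ changes by only a few percent down to $M=0.5$ TeV, because $x_f$ and $\sqrt{g_*}$ decrease together.

\end{itemize}

\section{Dark Matter Phenomenology}\label{DM}

We compute $\cA$ from the tree-level $s$-wave amplitudes, and resum non-relativistic $\rho$ exchange in the initial state. This is what we mean by leading order. The inequalities below are exact within this approximation, whose accuracy we discuss at the end of the section.

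It costs nothing to allow several resonances. Let $\phi_2$ couple through its covariant derivative to vector mass eigenstates $V_A$, with masses $m_A$ and generators $t_A$ which include the couplings. At threshold both incoming particles have the momentum $p=(k_1+k_2)/2$. Every diagram with an $s$-channel vector vanishes, because its vertex is proportional to the difference of the incoming momenta. The self-interactions of the vectors therefore drop out.

The $t$- and $u$-channel denominators are both equal to $-k_1\cdot k_2$. Adding these two diagrams to the contact term gives
\begin{equation}
\mathcal M(\phi_2\phi_2^\dagger\to V_AV_B)=\{t_A,t_B\}\left[\epsilon_1^*\cdot\epsilon_2^*-\frac{(k_2\cdot\epsilon_1^*)(k_1\cdot\epsilon_2^*)}{k_1\cdot k_2}\right]. \label{eq:amp}
\end{equation}
The bracket is transverse in both momenta, and its square summed over polarizations is $2+m_A^2m_B^2/(k_1\cdot k_2)^2$. With $z_A=m_A^2/M^2$, the cross section summed over the initial isospins is $F(z_A,z_B)\,{\rm tr}\{t_A,t_B\}^2/(16\pi M^2)$, where
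\begin{equation}
F(z,z')=\sqrt{\left(1-\frac{z+z'}4\right)^2-\frac{zz'}4}\ \left[1+\frac{2zz'}{(4-z-z')^2}\right]
\end{equation}
for $\sqrt z+\sqrt{z'}<2$, and $F=0$ otherwise. To obtain $\sigma_{\rm eff}$ we sum over ordered pairs $(A,B)$ with a factor $1/2$, and multiply by $2/16$ to average over the four inert states.

For a doublet $\{T^a,T^b\}=\delta^{ab}/2$. Hence two vector triplets are produced only from the isospin singlet state, while a vector triplet and a hypercharge boson are produced only from the isospin triplet. The quartic amplitudes for $\phi_2\phi_2^\dagger\to\phi_1\phi_1^\dagger$ are $2\lambda_3+\lambda_4$ in the singlet and $\lambda_4$ in the triplet. The amplitude for $\phi_2\phi_2\to\phi_1\phi_1$ is $2\lambda_5$ in the triplet. For vector triplets with couplings $g_n$, including the $W$, the singlet and triplet parts of $\cA$ at tree level are
\begin{align}
\cA_s&=3\sum_{n,m}g_n^2g_m^2F(z_n,z_m)+g_Y^4+2c^2,\nonumber\\
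\cA_t&=6g_Y^2\sum_ng_n^2F(z_n,0)+6b^2 . \label{eq:tower}
\end{align}
Every term is non-negative. With a single resonance and $z=\Mrho^2/M^2$,
\begin{align}
\cA_s&=3g^4+g_Y^4+6g^2\gr^2f_1+3\gr^4f_2+2c^2, & f_1&=\left(1-\frac z4\right)\theta(4-z),\nonumber\\
\cA_t&=6g_Y^2\left(g^2+\gr^2f_1\right)+6b^2, & f_2&=\sqrt{1-z}\left[1+\frac{z^2}{2(2-z)^2}\right]\theta(1-z). \label{eq:A}
\end{align}

As a check, $\gr=0$ gives the known i2HDM result \cite{Biondini}
\begin{equation}
\cA=3g^4+6g^2g_Y^2+g_Y^4+Q=0.81+Q. \label{eq:AIDM}
\end{equation}
For $Q=0$, Eq.~(\ref{eq:sat}) returns $M=0.51$ TeV, close to the value in Ref.~\cite{MDM}. For $\lambda_3=-\lambda_4$ and $M=11.3$ TeV it returns $\lambda_3=7.0$, to be compared with 6.92 from the Boltzmann equation in Ref.~\cite{MN}.

We now include $\rho$ exchange. In the singlet channel it produces the attractive potential
\begin{equation}
V(r)=-\alpha\frac{e^{-\Mrho r}}r,\qquad\alpha=\frac{3\gr^2}{16\pi},
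\end{equation}
and in the triplet channels the repulsive potential $-V/3$ \cite{Sommerfeld}. Then
\begin{equation}
\cA=\bar S_s\,\cA_s+\bar S_t\,\cA_t ,
\end{equation}
where $\bar S_{s,t}$ are the Sommerfeld factors averaged as in Eq.~(\ref{eq:fo}). We measure the strength of the potential by $\eta=\alpha R$, with $R=M/\Mrho$.

Classical arguments of potential scattering \cite{Newton} give a first set of bounds. Let $U$ be $-M$ times the potential, and let $\psi''+(k^2+U)\psi=0$ with $\psi(0)=0$ and $\psi'(0)=1$. The function $E=\psi'^2+(k^2+U)\psi^2$ equals 1 at the origin and $1/S(k)$ at infinity, and $E'=U'\psi^2$. It decreases in the singlet channel and increases in the triplet channel, so $S_s\ge1$ and $S_t\le1$.

In the singlet channel $E\le1$ also implies $|\psi'|\le1$, and so $|\psi|\le r$. Integrating the identity $[e^{ikr}(\psi'-ik\psi)]'=-e^{ikr}U\psi$ then gives $S_s^{-1/2}\ge1-\int_0^\infty rU\,dr=1-\eta$. Altogether,
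\begin{equation}
0\le\bar S_t\le1\le\bar S_s,\qquad\text{and}\qquad\bar S_s\le S_+\equiv\frac1{(1-\eta)^2}\quad\text{if }\eta<1 . \label{eq:Sup}
\end{equation}

These bounds suffice to explain the border found in Ref.~\cite{source}. Keeping only the $W\rho$ and $\rho\rho$ terms of $\cA_s$, we have
\begin{equation}
\frac{0.12}{\Omega h^2}>\frac{H(z)}{\varepsilon},\qquad
H(z)=z\left(1-\frac z4\right)+\frac{\gr^2}{2g^2}\,z\sqrt{1-z}\ \theta(1-z), \label{eq:H}
\end{equation}
for $0<z<4$, where
\begin{equation}
\varepsilon=\frac{\bar u^2}{u_c^2},\qquad u_c=\sqrt{24}\,gM_*=1.77\ {\rm TeV}.
\end{equation}
Suppose $\varepsilon<3/4$. On $1\le z<4$ the inequality $H>\varepsilon$ holds for $z<z_+=2+2\sqrt{1-\varepsilon}$. On $[0,1]$ the function $H$ is concave, with $H(0)=0$ and $H(1)=3/4$, so there $H>\varepsilon$ above a single root $z_-$. Consequently the DM is under-abundant, for all values of the quartics, throughout the interval
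\begin{equation}
\frac{\Mrho}{\sqrt{2+2\sqrt{1-\varepsilon}}}<M<\frac{\Mrho}{\sqrt{z_-}} . \label{eq:gap}
\end{equation}

Further resonances cannot close this interval, since they add positive terms to Eq.~(\ref{eq:tower}) and keep $U'\le0$ in the singlet channel. Small splittings among the inert scalars cannot lower the tree-level terms that we kept either. In a real basis those amplitudes are proportional to $\delta_{ij}$, so unequal equilibrium fractions $r_i$ multiply their rate by $4\sum_ir_i^2\ge1$.

The scan of Ref.~\cite{source} has $3\le a\le5$ and $2.5\le\Mrho/{\rm TeV}\le4.5$. By Eq.~(\ref{eq:par}) this means $\gr^2\ge15.7$ and $\varepsilon<0.52$, so the lower end of Eq.~(\ref{eq:gap}) is below $0.55\,\Mrho$. At $M=15$ TeV we have $z\le0.09$, and the two terms kept in Eq.~(\ref{eq:H}) give $\cA>740$, whereas saturation needs $\cA=693$. Hence in that range of parameters \emph{no mass between $0.55\,\Mrho$ and 15 TeV saturates the relic density}. This extends the finding of the scan beyond the cutoff $2M\simeq4\pi u$ of the non-linear theory. It also shows that the border is set by the $W\rho$ channel, since the $\rho\rho$ channel opens only at $M=\Mrho$.

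The border depends on $u$ being small. At tree level, for $Q=0$ and $\Mrho/2<M<\Mrho$, Eq.~(\ref{eq:A}) gives
\begin{equation}
\frac{0.12}{\Omega h^2}\le\frac{1+g_Y^2/g^2}{\varepsilon}+0.81\,\frac{4M_*^2}{\Mrho^2}.
\end{equation}
This is below one when $\bar u$ and $\Mrho$ both exceed 2.5 TeV. A suitable $\lambda_3$ then saturates the abundance at any such mass, apart from the vicinity of the $p$-wave pole at $2M=\Mrho$.

We therefore turn to larger $u$, and ask whether the gauge interaction alone can give the observed abundance for $M>\Mrho$. This calls for a stronger lower bound on $\bar S_s$. The Yukawa potential has no bound state for $\eta<1.67$ \cite{Rogers}. The scattering states are then complete, and the thermal average of $S_s$ is a ratio of heat kernels at the origin. By the Feynman--Kac formula, which applies to potentials with a $1/r$ singularity \cite{Simon},
\begin{equation}
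\langle S_s\rangle_T=\frac{\int d^3k\,S_s(k)\,e^{-k^2/MT}}{\int d^3k\,e^{-k^2/MT}}
=\frac{\langle\mathbf 0|e^{-(\mathbf p^2/M+V)/T}|\mathbf 0\rangle}{\langle\mathbf 0|e^{-\mathbf p^2/MT}|\mathbf 0\rangle}
=\mathbb E\exp\left[-\int_0^{1/T}\!d\tau\,V(\mathbf r_\tau)\right].
\end{equation}
The expectation is over Brownian paths which start and end at the origin. It can only decrease if the potential is made shallower at every point. The Hulth\'en potential
\begin{equation}
V_H(r)=-\frac{2\alpha\Mrho}{e^{2\Mrho r}-1}=V(r)\,\frac{\Mrho r}{\sinh\Mrho r}
\end{equation}
is shallower than $V$, and so has no bound state either. Thus $\langle S_s\rangle_T\ge\langle S_H\rangle_T$ at every temperature. With $y=\eta/2$ and $q=k/\Mrho$, its exact Sommerfeld factor is \cite{Newton,Hulthen}
\begin{equation}
S_H(y,q)=\prod_{n=1}^\infty\frac{n^2+q^2}{(n-y/n)^2+q^2}
=\frac{2\pi y}{q}\,\frac{\sinh\pi q}{\cosh\pi q-\cos\left(2\pi\sqrt{y-q^2/4}\right)} .
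\end{equation}
For $0<y<1$ each factor is a positive, decreasing and convex function of $q^2$, and so is the product. The average in Eq.~(\ref{eq:fo}) gives $\overline{k^2}=3MT_f/4$, that is $\overline{q^2}=R^2/36$ for $x_f=27$. Jensen's inequality now yields
\begin{equation}
\bar S_s\ge S_-\equiv S_H\!\left(\frac\eta2,\frac R6\right)\qquad(\eta<1.67). \label{eq:Slow}
\end{equation}

Set $\lambda_3=\lambda_4=\lambda_5=0$. Then $\cA$ depends only on $\gr$ and $R$, and the saturating mass $M_{\rm sat}(\gr,R)=M_*\sqrt\cA$ obeys
\begin{equation}
M_-\equiv M_*\sqrt{S_-\cA_s}\ \le\ M_{\rm sat}\ \le\ M_+\equiv M_*\sqrt{S_+\cA_s+\cA_t}. \label{eq:bracket}
\end{equation}
Table \ref{tab} evaluates these bounds at four points.

\begin{table}[ht]
\caption{Bounds on the saturating mass for vanishing portal couplings. The upper bound is needed only at $\gr^2=4$.}
\label{tab}
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c|c}
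\hline\hline
$R$ & $\gr^2$ & $\eta$ & $\cA_s$ & $\cA_t$ & $S_-$ & $S_+$ & $M_-$ [TeV] & $M_+$ [TeV]\\ \hline
2 & 4 & 0.477 & 51.5 & 3.2 & 2.19 & 3.66 & 6.0 & 7.9\\
2 & 8 & 0.955 & 186.5 & 6.2 & 5.41 & -- & 18.1 & --\\
3 & 4 & 0.716 & 55.2 & 3.3 & 2.98 & 12.4 & 7.3 & 15.0\\
3 & 8 & 1.432 & 200.5 & 6.4 & 9.63 & -- & 25.0 & --\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

At fixed $R$ the function $M_{\rm sat}$ is continuous in $\gr$, because $\eta$ stays below the threshold for a bound state. As $\gr^2$ goes from 4 to 8, it therefore takes every value in $[11,17]$ TeV for $R=2$, and every value in $[17,24]$ TeV for $R=3$. In both cases $\Mrho\ge5.5$ TeV. Moreover $g_2^2\le8.4$, so Eq.~(\ref{eq:LP2}) gives $\Lambda>10^7\Mrho$. This is our main result:

\begin{quote}
\emph{For every $M$ between 11 and 24 TeV, the observed relic density is obtained with vanishing portal couplings at a point with}
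\begin{equation}
4<\gr^2<8,\qquad \Mrho\ge5.5\ {\rm TeV},\qquad \Lambda>3\times10^6\,M . \label{eq:main}
\end{equation}
\end{quote}

These points have $u\ge3.7$ TeV, well outside the scan of Ref.~\cite{source}. For comparison, Eqs.~(\ref{eq:LP1}), (\ref{eq:sat}) and (\ref{eq:AIDM}) show that any stable i2HDM without the resonance which does not overproduce DM satisfies
\begin{equation}
M\le M_*\left[0.81+\left(\frac{12\pi^2}{\ln(\Lambda/M)}\right)^2\right]^{1/2}. \label{eq:ceiling}
\end{equation}
For $\Lambda/M\ge3\times10^6$ this gives $M<4.6$ TeV. At equal range of validity, the whole of the new branch lies outside the saturation region of the ordinary i2HDM.

Finally we comment on accuracy. At saturation and at the typical relative velocity $1/3$, the singlet cross section is at most about a quarter of its unitarity limit, so unitarization \cite{Blum} should be a modest correction. Electroweak exchange, which we omitted in both models, adds to the attraction in the singlet channel. The main uncertainty is that $g_2^2/4\pi$ reaches 0.67 while $R$ is not large. Relativistic and hard loop corrections, which we have not computed, may then change the rate by a factor of order one. The same caution applies with more force to the range of Ref.~\cite{source}, where $g_2$ lies between 4 and 12.

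One can test the sensitivity to these corrections through the renormalization scale. So far we have used $g_2(\Mrho)$ everywhere. A less favorable choice keeps it in the potential but uses the smaller coupling $g_2(M)$ in Eq.~(\ref{eq:A}). Take $R=2$ and $\gr^2(\Mrho)=12$. Then Eq.~(\ref{eq:RG2}) gives $\gr^2(M)=6.64$, and we find $\eta=1.432$, $\cA_s=131$, $S_-=15.06$ and $M_-=25.3$ TeV. The same mass interval is thus covered with a larger coupling. The bound on the pole weakens to $\Lambda>2.5\times10^4M$, for which Eq.~(\ref{eq:ceiling}) still limits the ordinary i2HDM to 6.7 TeV.

\section{Predictions for the LHC and for Dark Matter Searches}\label{Predictions}

On the new branch the resonance cannot decay into inert scalars, so the mono-$Z$ signal studied in Ref.~\cite{source} is absent. It decays instead into the twelve SM fermion doublets and the Higgs doublet, all with the coupling $g^2/\gr$. This gives
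\begin{equation}
\frac{\Gamma_\rho}{\Mrho}=\frac{25}{96\pi}\frac{g^4}{\gr^2}=(1.7\text{--}3.3)\times10^{-3},\qquad {\rm Br}(\rho^\pm\to e^\pm\nu)=\frac2{25}.
\end{equation}
The points in Eq.~(\ref{eq:main}) therefore predict a narrow, nearly degenerate $W'$ and $Z'$ between 5.5 and 8.5 TeV. The $W'$ is produced at 5--10\% of the sequential rate, which makes it mainly a target for a hadron collider of higher energy.

The resonance does not alter inelastic scattering on nuclei at tree level. In the variables $Z_i=g_iA_i^3-g_YB$, the neutral mass terms are $[v^2Z_1^2+u^2(Z_1-Z_2)^2]/8$. The $12$ and $11$ entries of the inverse mass matrix are both $4/v^2$. At zero momentum transfer the current connecting $h_1$ to $h_2$ thus couples to quarks through the Fermi constant, exactly as in the i2HDM. With Eq.~(\ref{eq:split}), the model reproduces the mass, the splitting and the LZ recoil spectrum of every point in the window of Ref.~\cite{MN}, without its large quartic coupling.

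We do not claim that this interpretation of the LZ event passes the indirect searches. The solar neutrino bound depends strongly on the loop-induced elastic cross section \cite{MN,Solar}. It would have to be recomputed for $\rho\rho$ final states, as would the gamma-ray limits. The relic density result does not depend on this interpretation, since splittings of many MeV are equally negligible at freeze-out. Equation (\ref{eq:amp}) also implies a photon line from $h_1h_1\to\gamma\rho^0$ at $E_\gamma=M-\Mrho^2/4M$, analogous to the one discussed for spin-1 DM in Ref.~\cite{Abe}.

\section{Conclusions}\label{Conclusions}

We have analyzed the relic density of an inert doublet coupled to a non-Abelian vector resonance, using closed expressions for the annihilation rate and two-sided bounds on the Sommerfeld factor. The reduction of the saturation region reported in Ref.~\cite{source} is caused by annihilation into $W\rho$. In the range scanned there it holds for all quartic couplings and up to the cutoff, but it depends on a low symmetry breaking scale.

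At a higher scale the resonance has the opposite effect. Annihilation into $\rho\rho$ gives the observed abundance for every DM mass from 11 to 24 TeV with no Higgs portal. Because the responsible coupling is asymptotically free, the one-loop Landau pole lies more than six orders of magnitude above the DM mass, or more than four with a less favorable choice of scale. The ordinary i2HDM with the same range of validity stops below 4.6 TeV or 6.7 TeV, respectively.

These are leading-order results at a fairly large gauge coupling. A one-loop calculation of $\phi_2\phi_2^\dagger\to\rho\rho$ is needed to fix the required coupling precisely, and the indirect detection limits on the new branch remain to be worked out.

\begin{thebibliography}{99}
\bibitem{IDM} N.~G.~Deshpande and E.~Ma, Phys. Rev. D \textbf{18}, 2574 (1978); R.~Barbieri, L.~J.~Hall and V.~S.~Rychkov, arXiv:hep-ph/0603188; L.~Lopez Honorez, E.~Nezri, J.~F.~Oliver and M.~H.~G.~Tytgat, arXiv:hep-ph/0612275.
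\bibitem{MDM} M.~Cirelli, N.~Fornengo and A.~Strumia, arXiv:hep-ph/0512090.
\bibitem{Hambye} T.~Hambye, F.-S.~Ling, L.~Lopez Honorez and J.~Rocher, arXiv:0903.4010.
\bibitem{Biondini} S.~Biondini and M.~Laine, arXiv:1706.01894.
\bibitem{Treesukrat} W.~Treesukrat, K.~Pumsa-ard, N.~Supanam and P.~Uttayarat, arXiv:2411.08431.
\bibitem{RGscans} A.~Goudelis, B.~Herrmann and O.~St\aa l, arXiv:1303.3010; N.~Chakrabarty, D.~K.~Ghosh, B.~Mukhopadhyaya and I.~Saha, arXiv:1501.03700.
\bibitem{MN} H.~Murayama and B.~Noether, \emph{Heavy Inert Doublet Reconciles LZ and IceCube}, arXiv:2609.28819.
\bibitem{LZ} LZ Collaboration, arXiv:2609.02823.
\bibitem{source} F.~Rojas-Abatte, M.~L.~Mora, J.~Urbina and A.~R.~Zerwekh, \emph{An i2HDM Strongly Coupled to a non-Abelian Vector Resonance}, arXiv:1707.04543.
\bibitem{secluded} M.~Pospelov, A.~Ritz and M.~B.~Voloshin, arXiv:0711.4866.
\bibitem{Abe} T.~Abe, M.~Fujiwara and J.~Hisano, arXiv:2606.16442.
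\bibitem{Sommerfeld} J.~Hisano, S.~Matsumoto, M.~Nagai, O.~Saito and M.~Senami, arXiv:hep-ph/0610249; M.~Cirelli, A.~Strumia and M.~Tamburini, arXiv:0706.4071; A.~Strumia, arXiv:0806.1630.
\bibitem{Kim} S.~Kim and M.~Laine, arXiv:1602.08105.
\bibitem{Hulthen} S.~Cassel, arXiv:0903.5307; T.~R.~Slatyer, arXiv:0910.5713.
\bibitem{HLS} M.~Bando, T.~Kugo, S.~Uehara, K.~Yamawaki and T.~Yanagida, Phys. Rev. Lett. \textbf{54}, 1215 (1985).
\bibitem{Branco} G.~C.~Branco \emph{et al.}, arXiv:1106.0034. The couplings $\lambda_{1,2}$ of this reference are twice ours.
\bibitem{ATLAS} ATLAS Collaboration, arXiv:1906.05609.
\bibitem{GS} K.~Griest and D.~Seckel, Phys. Rev. D \textbf{43}, 3191 (1991).
\bibitem{Newton} R.~G.~Newton, \emph{Scattering Theory of Waves and Particles}, 2nd ed. (Springer, 1982), chapters 12 and 14.
\bibitem{Rogers} F.~J.~Rogers, H.~C.~Graboske and D.~J.~Harwood, Phys. Rev. A \textbf{1}, 1577 (1970).
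\bibitem{Simon} B.~Simon, Bull. Amer. Math. Soc. \textbf{7}, 447 (1982).
\bibitem{Blum} K.~Blum, R.~Sato and T.~R.~Slatyer, arXiv:1603.01383.
\bibitem{Solar} J.~P.~Luengas, M.~Pospelov and H.~Ramani, arXiv:2609.38316.
\end{thebibliography}

\end{document}
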